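\documentclass{elsart}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{Additivity equation for two copies of a two-state system and for entropies built from several traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relative entropies are treated as universal Lyapunov functions of the Master equation. It is known that a trace-form entropy of this kind, if it obeys a composition law for all pairs of independent systems, is either a power (R\'enyi--Tsallis) entropy or a combination of the Shannon and Burg entropies. We derive this conclusion from a much weaker condition: for systems with two states and small relative entropy, the entropy of two identical copies is some function of the entropy of one copy. No regularity of this function is assumed. In 2003 P.~Gorban needed six states and suggested that four would do; two are enough.

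We then pass from one trace to finitely many. An additive universal Lyapunov function which is an arbitrary function of $\ell$ continuous traces is a positive combination of at most $\ell$ R\'enyi relative entropies, where the Shannon and Burg entropies together count as one. This bound is exact.
\end{abstract}

\end{frontmatter}

\section{\bf Introduction}

The entropies of R\'enyi \cite{Renyi} and Tsallis \cite{Tsallis} stand out among non-classical entropies by their behaviour under composition of independent systems. How much of this behaviour has to be postulated in order to single them out? We study this question in the framework of P.~Gorban \cite{PG}, where an entropy, taken with the minus sign, is a Lyapunov function of Markov kinetics.

A {\it system} is a pair of positive probability vectors of the same finite length, the current distribution ${\mathbf p}$ and the equilibrium ${\mathbf p}^*$. With $x_i=p_i/p_i^*$, the Master equation reads
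\begin{equation}\label{master}
\dot p_i=\sum_{j\ne i}k_{ij}(x_j-x_i),\qquad k_{ij}\ge0,\qquad \sum_{j\ne i}k_{ij}=\sum_{j\ne i}k_{ji}.
\end{equation}
We abbreviate $H({\mathbf p},{\mathbf p}^*)$ to $H({\mathbf p})$. The system ${\mathbf q}\otimes{\mathbf r}$ has distribution $q_ir_j$ and equilibrium $q_i^*r_j^*$. The following properties of $H$ are of interest.

1) {\it Universality}: $H\ge0$, $H=0$ at equilibrium, and $H$ does not increase along the solutions of (\ref{master}), whatever the coefficients. (For continuous $H$ the first requirement follows from the other two.)

2) {\it Trace form}: $H=\sum_if(p_i,p_i^*)$.

3) {\it Additivity}: $H({\mathbf q}\otimes{\mathbf r})=H({\mathbf q})+H({\mathbf r})$.

The Csisz\'ar--Morimoto functions \cite{Csiszar,Morimoto}
\begin{equation}\label{Hh}
H_h({\mathbf p})=\sum_ip_i^*h(x_i),
\end{equation}
with $h$ convex and $h(1)=0$, have properties 1) and 2). The R\'enyi relative entropies
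\begin{equation}\label{renyi}
R_\alpha=\frac{K(\alpha)}{\alpha(\alpha-1)},\qquad K(\alpha)=\ln\sum_ip_i^*x_i^\alpha,\qquad\alpha\in\mathbb R,
\end{equation}
have properties 1) and 3). Their values at $\alpha=1$ and $\alpha=0$ are the Shannon and Burg relative entropies, $R_1=\sum_ip_i\ln x_i$ and $R_0=-\sum_ip_i^*\ln x_i$.

Gorban \cite{PG} (see also \cite{GGJ}) found all smooth convex $h$ for which $F(H_h)$ is additive for some smooth monotone $F$. Up to a multiple of $x-1$, which does not change $H_h$, the non-affine ones are
\begin{align}
h(x)&=c\,\frac{x^\alpha-1}{\alpha(\alpha-1)},&&c>0,\quad\alpha\ne0,1,\label{power}\\
h(x)&=c_1x\ln x-c_0\ln x,&&c_0,c_1\ge0,\quad c_0+c_1>0.\label{logs}
\end{align}
His proof uses subsystems with six states, and he suggested that four should suffice. The strongest later result known to us is due to Cruz, Calmon and Yu \cite{CCY}. They obtain the same list for arbitrary convex $h$ from an arbitrary law $H_h({\mathbf q}\otimes{\mathbf r})=\Phi(H_h({\mathbf q}),H_h({\mathbf r}))$, imposed on all pairs of systems from a class of state spaces closed under products. They also point out that sums of such functions, whose composition involves several traces, lie outside their setting. For entropies without a reference distribution, related uniqueness theorems were proved in \cite{Petersen,ET,BB}.

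In Section 2 we show that the composition law is needed only for ${\mathbf q}={\mathbf r}$, only for two states, and only for small values of $H_h$. In Section 3 we solve the additivity equation for arbitrary functions of finitely many traces. Each of the two theorems contains the classification of \cite{PG}. Section 4 discusses the number of states.

\section{\bf Trace-form entropies with a composition law for two identical two-state systems}

{\it Theorem 1.} Let $h$ be a convex, non-affine function on $(0,\infty)$ with $h(1)=0$. The following conditions are equivalent.

(i) There are $\varepsilon>0$ and a function $\varphi$ such that
\begin{equation}\label{two}
H_h({\mathbf q}\otimes{\mathbf q})=\varphi(H_h({\mathbf q}))
\end{equation}
for all two-state systems $({\mathbf q},{\mathbf q}^*)$ with $H_h({\mathbf q})<\varepsilon$.

(ii) Up to a multiple of $x-1$, the function $h$ has the form (\ref{power}) or (\ref{logs}).

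(iii) There is a strictly increasing $F$ such that $F(H_h)$ is additive for all systems.

\medskip
The theorem covers all differentiable universal trace-form functions. This follows from the next lemma, which is taken from \cite{PG,GGJ}; we include a proof for completeness.

\medskip
{\it Lemma 1.} If $H=\sum_if(p_i,p_i^*)$ is universal and $f$ is differentiable in its first argument, then $H=H_h$ with $h$ convex and $h(1)=0$.

{\it Proof.} Put $d(x,a)=(\partial_1f)(ax,a)$. Consider three states, with $k_{12}=k_{21}=1$ and all other coefficients zero. The inequality $\dot H\le0$ gives $d(x,a)\le d(y,b)$ for $x<y$, provided that $a+b<1$ and $ax+by<1$. The proviso is removed by comparing both sides with $d(z,c)$, where $x<z<y$ and $c$ is small.

A monotone derivative is continuous. Letting $y\downarrow x$, we find that $d(x,a)$ does not depend on $a$. Thus $f(p,a)=ah(p/a)+f(a,a)$ with $h$ convex and $h(1)=0$. Finally, $\sum_if(p_i^*,p_i^*)=0$ because $H$ vanishes at equilibrium. $\square$

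\medskip
The proof of Theorem 1 rests on three further lemmas. The first one turns smoothness almost everywhere into smoothness everywhere, in the spirit of the regularity theory of functional equations \cite{Jarai}.

\medskip
{\it Lemma 2.} Under condition (i), $h\in C^\infty(0,\infty)$.

{\it Proof.} A non-equilibrium two-state system is determined by its ratios $x_1=a<1<b=x_2$. Its equilibrium is $w_1=(b-1)/(b-a)$, $w_2=(1-a)/(b-a)$. Equation (\ref{two}) says that $E=\varphi(D)$ whenever $D<\varepsilon$, where
\[
D=w_1h(a)+w_2h(b),\qquad E=w_1^2h(a^2)+2w_1w_2h(ab)+w_2^2h(b^2).
\]
The function $D(a,b)$ is locally Lipschitz. Let $\sigma$ be the slope of the chord of $h$ over $[a,b]$. In the sense of one-sided derivatives, $D_a=w_1(h'(a)-\sigma)$ and $D_b=w_2(h'(b)-\sigma)$. The chord has height $D$ at the point $1$, where $h=0$, so convexity gives
\begin{equation}\label{signs}
D_a\le-\frac{w_1D}{1-a},\qquad D_b\ge\frac{w_2D}{b-1}.
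\end{equation}

Fix $c>0$. On the hyperbola $ab=c$ the function $D$ tends to $0$ as $b\downarrow\max(1,c)$. It is positive for large $b$, since $h$ is not affine. Hence there is a point with $a_0b_0=c$ and $t_0=D(a_0,b_0)\in(0,\varepsilon)$. We work near this point. By (\ref{signs}), the maps $b\mapsto D(a_0,b)$ and $b\mapsto D(c/b,b)$ are increasing and bi-Lipschitz. If $\beta$ is the inverse of the first one, then near $t_0$
\begin{equation}\label{phi}
\varphi(t)=E(a_0,\beta(t)).
\end{equation}

Call a function {\it regular} at a point if it has a second-order Taylor expansion there. This property is preserved by sums, products and compositions, and by passing to the inverse function when the first derivative is nonzero. The convex function $h$ is regular almost everywhere. So for almost every $b$ it is regular at $b$, $a_0b$ and $b^2$, and by (\ref{phi}) $\varphi$ is regular almost everywhere near $t_0$.

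Using the second bi-Lipschitz map, we can now choose a point with $ab=c$ such that $h$ is regular at $b$ and $b^2$, and $\varphi$ is regular at $D(a,b)$. Keep $a$ fixed and vary $b$ in the identity
\[
h(ab)=\frac{\varphi(D)-w_1^2h(a^2)-w_2^2h(b^2)}{2w_1w_2}.
\]
The right side is regular at the chosen $b$. Therefore $h$ is regular at $c$, and $c$ was arbitrary.

In particular, $h$ is differentiable and, being convex, belongs to $C^1$. It is also twice differentiable. Indeed, let $h(c+t)=h(c)+At+Bt^2+o(t^2)$ and $0<\theta<1$. By convexity, $h'(c+t)$ lies between the slopes of the chords joining $c+t$ to $c+(1\pm\theta)t$. These slopes are $A+(2\pm\theta)Bt+o(t)$. Since $\theta$ is arbitrary, $h''(c)=2B$. By (\ref{phi}), $\varphi$ is twice differentiable near $t_0$.

Take the mixed derivative of $E=\varphi(D)$:
\begin{equation}\label{mixed}
2w_1w_2\,ab\,h''(ab)=\varphi''(D)D_aD_b+\varphi'(D)D_{ab}+U.
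\end{equation}
Here $D_a$, $D_b$, $D_{ab}$ and $U$ are linear combinations, with smooth coefficients, of the values of $h$ and $h'$ at $a,b,a^2,ab,b^2$.

Suppose that $h\in C^m(0,\infty)$, $m\ge1$. The map $(a,b)\mapsto(ab,D)$ has Jacobian $bD_b-aD_a$, which is positive by (\ref{signs}). So on the level curve $D=t_0$ both $a$ and $b$ are $C^m$ functions of the product $ab$ near $c$. On this curve $\varphi'(D)$ and $\varphi''(D)$ are constants, and (\ref{mixed}) shows that $h''$ is of class $C^{m-1}$ near $c$. As $c$ is arbitrary, $h\in C^{m+1}(0,\infty)$. Induction completes the proof. $\square$

\medskip
From now on in this section $u=x-1$.

\medskip
{\it Lemma 3.} Assume (i). After adding a multiple of $u$ to $h$ and multiplying by a positive constant, we have $h'(1)=0$ and $h''(1)=2$. Moreover, there are real constants $\gamma,\kappa,\lambda$ such that for all $x>0$
\begin{gather}
h(x^2)=2h(x)+2xu\,h'(x)-2u^2+\kappa h(x)^2,\label{doubling}\\
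u^2\bigl[x^2h''(x)-2-(\gamma+1)u-2\kappa h(x)\bigr]=\lambda h(x)^3.\label{ode}
\end{gather}

{\it Proof.} Both operations preserve (i). Arrange first that $h'(1)=0$. Then $h\ge0$ and $h(1+t)=h_2t^2+h_3t^3+O(t^4)$.

Fix $x>0$ and take the system ${\mathbf q}^*=(1-\theta,\theta)$, ${\mathbf q}=(1-\theta x,\theta x)$ with small $\theta>0$. Its ratios are $a=1-u\theta/(1-\theta)$ and $x$. Hence
\[
D=\theta h(x)+(1-\theta)h(a),\qquad E=\theta^2h(x^2)+2\theta(1-\theta)h(ax)+(1-\theta)^2h(a^2).
\]
Both expressions are smooth in $\theta$ near $0$. With $h,h',h''$ evaluated at $x$,
\begin{align*}
D&=\theta h+\theta^2h_2u^2+\theta^3(h_2u^2-h_3u^3)+O(\theta^4),\\
E&=2\theta h+\theta^2\bigl[h(x^2)-2h-2xuh'+4h_2u^2\bigr]\\
&\qquad+\theta^3\bigl[x^2u^2h''-(4h_2+8h_3)u^3\bigr]+O(\theta^4).
\end{align*}
Choose one $x$ with $h(x)>0$ and invert $\theta\mapsto D$. This shows that
\[
\varphi(t)=2t+\kappa t^2+\lambda t^3+O(t^4)
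\]
for small $t\ge0$, with some constants $\kappa,\lambda$. (The value $\varphi(0)=0$ is given by equilibrium systems.) Now let $x$ be arbitrary, and compare the coefficients of $\theta^2$ and $\theta^3$ in $E=\varphi(D)$:
\begin{gather*}
h(x^2)-2h-2xuh'+2h_2u^2=\kappa h^2,\\
u^2\bigl[x^2h''-2h_2-(4h_2+6h_3)u-2\kappa h_2h\bigr]=\lambda h^3.
\end{gather*}

Suppose $h_2=0$. Then $h_3=0$, because $h\ge0$, and so $x^2h''=\lambda(h/u)^2h$. Regard this as a linear equation for $h$ with the continuous coefficient $\lambda(h/u)^2$. The data at $x=1$ are zero, so $h\equiv0$, which is excluded. Thus $h_2>0$. Scale $h$ so that $h_2=1$ and put $\gamma=3+6h_3$. $\square$

\medskip
It is convenient to put $x=e^s$ and $y(s)=h(x)/u$. The function $y$ is smooth, with $y(0)=0$ and $y'(0)=1$. We have
\[
h(x^2)=u(x+1)y(2s),\qquad xh'=xy+uy',\qquad x^2h''=(x+1)y'+uy''.
\]
Since $(x+1)/u=\coth(s/2)$, equations (\ref{doubling}) and (\ref{ode}) become
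\begin{gather}
\coth(s/2)\,[y(2s)-2y(s)]=2(y'-1)+\kappa y^2,\label{y1}\\
y''+\coth(s/2)\,(y'-1)=P(y),\qquad P(y)=\gamma+2\kappa y+\lambda y^3.\label{y2}
\end{gather}

\medskip
{\it Lemma 4.} In Lemma 3, $\lambda=0$.

{\it Proof.} We show first that $y$ is analytic at $0$. Multiplying (\ref{y2}) by $\sinh^2(s/2)$ and integrating twice, we get
\[
y(s)=s+\int_0^s\!\!\int_0^\sigma\frac{\sinh^2(\tau/2)}{\sinh^2(\sigma/2)}\,P(y(\tau))\,d\tau\,d\sigma.
\]
For small complex $\sigma$ and $\tau$ on the segment $[0,\sigma]$, the kernel is at most $2$ in modulus. Hence, for small $r$, the right side is a contraction of the closed unit ball in the supremum norm. This is true both for continuous complex functions on $[-r,r]$ and for functions continuous in $|s|\le r$ and holomorphic inside. By uniqueness of the fixed point, $y$ coincides near $0$ with a holomorphic function.

Next we use the classical continuation by a duplication formula. For $\eta(s)=h(e^s)=u\,y(s)$, where $u=e^s-1$, equation (\ref{doubling}) reads
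\[
\eta(2s)=2\eta(s)+2u\,\eta'(s)-2u^2+\kappa\eta(s)^2.
\]
If the germ of $\eta$ at $0$ extends holomorphically to a disc $|s|<r$, this formula extends it to $|s|<2r$. So it extends to an entire function, which we also call $\eta$. By the identity theorem, (\ref{ode}) holds on $\mathbb C$ in the form
\[
u^2\bigl[\eta''-\eta'-2-(\gamma+1)u-2\kappa\eta\bigr]=\lambda\eta^3.
\]

Suppose that $\lambda\ne0$. Then $\eta$ vanishes at all zeros of $u$, and these zeros are simple. Thus $y=\eta/u$ is a non-constant entire function which satisfies (\ref{y2}) outside $2\pi i\mathbb Z$. Its maximum modulus $B(r)=\max_{|s|=r}|y(s)|$ tends to infinity.

Borel's growth lemma \cite[Lemma 2.4]{Hayman} states that a continuous increasing function $T\ge1$ on a half-line satisfies $T(r+1/T(r))<2T(r)$ outside a set of finite measure. Apply it to $T=B^{1/2}$. We obtain arbitrarily large $r$ with
\[
B\bigl(r+B(r)^{-1/2}\bigr)\le4B(r),\qquad \mathrm{dist}(r,2\pi\mathbb Z)\ge1.
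\]
On the corresponding circles $\coth(s/2)$ is uniformly bounded. At a point of such a circle where $|y|=B=B(r)$, the Cauchy estimates give $|y'|\le4B^{3/2}$ and $|y''|\le8B^2$. Then (\ref{y2}) yields $|\lambda|B^3=O(B^2)$, a contradiction. $\square$

\medskip
{\it Proof of Theorem 1.} Assume (ii). For the family (\ref{logs}), $H_h$ itself is additive. For the family (\ref{power}), $R_\alpha$ is a strictly increasing function of $H_h$. So (iii) holds. Condition (iii) gives (i) with $\varphi(t)=F^{-1}(2F(t))$.

Assume (i), and normalize $h$ as in Lemma 3. By Lemma 4, $h$ is the unique solution of the linear problem
\begin{equation}\label{euler}
x^2h''=2+(\gamma+1)u+2\kappa h,\qquad h(1)=h'(1)=0.
\end{equation}
It remains to relate $\gamma$ and $\kappa$. Insert
\[
y=s+a_2s^2+a_3s^3+\dots,\qquad\coth(s/2)=2/s+s/6+O(s^3)
\]
into (\ref{y1}) and (\ref{y2}). The coefficients of $s^0$, $s^1$ and $s^3$ in (\ref{y2}) give
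\[
6a_2=\gamma,\qquad6a_3=\kappa,\qquad30a_5+\tfrac12a_3=2\kappa a_3.
\]
The coefficient of $s^4$ in (\ref{y1}) gives
\[
50a_5+a_3=\kappa(2a_3+a_2^2).
\]
Eliminating $a_5$, we find $4\kappa a_3+\frac12a_3-3\kappa a_2^2=0$, that is,
\[
\kappa\,(8\kappa+1-\gamma^2)=0.
\]
There are two cases.

1) $\kappa=0$. Then $h''=(1+\gamma)/x+(1-\gamma)/x^2$. Convexity on $(0,\infty)$ forces $|\gamma|\le1$. This is (\ref{logs}) with $c_1=1+\gamma$ and $c_0=1-\gamma$.

2) $\kappa\ne0$. Put $\alpha=(\gamma+1)/2$. Then $2\kappa=\alpha(\alpha-1)\ne0$, and the solution of (\ref{euler}) is $h=2(x^\alpha-1-\alpha u)/(\alpha(\alpha-1))$. This is (\ref{power}). $\square$

\medskip
The earlier methods do not apply under condition (i). In \cite{PG} the two subsystems are varied independently. In \cite{CCY} the composition law is first shown to be affine in each argument, by mixing systems in one factor while the other is kept fixed; such mixing increases the number of states. Here the form of $\varphi$ is unknown until the end of the proof.

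\section{\bf Additive entropies which are functions of several traces}

The function $R_2+R_3$ is universal and additive, and it is a function of two traces. This suggests replacing the monotone transformation of one trace by
\begin{equation}\label{several}
H=F(H_{h_1},\dots,H_{h_\ell}).
\end{equation}
Here $h_1,\dots,h_\ell$ are continuous real functions on $(0,\infty)$, not necessarily convex, and $F$ is an arbitrary real function. The traces themselves are not assumed to obey any composition law.

For a finite set $A\subset\mathbb R$, let $\|A\|$ be the number of its elements, reduced by one if $A$ contains both $0$ and $1$.

\medskip
{\it Theorem 2.} (a) If a function (\ref{several}) is additive and bounded below, then it is a finite linear combination of derivatives $K^{(j)}(\alpha)$, $j\ge0$, at real points $\alpha$.

(b) A function $H$ is universal, additive and representable in the form (\ref{several}) with a given $\ell$ if and only if
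\begin{equation}\label{mix}
H=\sum_{\alpha\in A}c_\alpha R_\alpha,\qquad c_\alpha>0,\qquad\|A\|\le\ell.
\end{equation}

\medskip
As in \cite{CCY,MPST}, we describe a system by the law of its ratios, $\mu=\sum_ip_i^*\delta_{x_i}$. These laws form the set $\mathcal P$ of finitely supported probability measures on $(0,\infty)$ with mean $1$. We have $H_h=\int h\,d\mu$, so a function (\ref{several}) is a function on $\mathcal P$. Composition of systems is the convolution defined by $\delta_x*\delta_y=\delta_{xy}$. We write $M_\mu(\alpha)=\int x^\alpha d\mu$ and $K_\mu=\ln M_\mu$.

Let $\mathcal M$ be the convolution algebra of all finitely supported real measures on $(0,\infty)$. Let $Z\subset\mathcal M$ be the ideal of measures which annihilate $1$ and $x$. Every finite set lies in the support of some $\mu\in\mathcal P$, and therefore $\mathcal P-\mathcal P$ spans $Z$. Let $N_0\subset Z$ consist of the measures which also annihilate $h_1,\dots,h_\ell$.

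\medskip
{\it Lemma 5.} Let the function (\ref{several}) be additive. There is a subspace $N$, $N_0\subset N\subset Z$, with two properties:

1) for each $\rho\in\mathcal P$, convolution with $\rho$ maps $N$ into $N$ and is bijective on $\mathcal M/N$;

2) $H(\mu)=H(\mu')$ whenever $\mu,\mu'\in\mathcal P$ and $\mu-\mu'\in N$.

{\it Proof.} Call a subspace of finite codimension in $Z$ {\it neutral} if there is a finite set $S$ such that 2) holds for all $\mu,\mu'$ whose supports both contain $S$. The space $N_0$ is neutral.

The sum of two neutral spaces $N,N'$ is neutral. Indeed, $N+N'=N+Y$ for a finite-dimensional $Y\subset N'$. Take a finite set $S$ containing the sets attached to $N$ and $N'$ and the supports of all elements of $Y$. Let the supports of $\mu$ and $\mu'$ contain $S$, and let $\mu'-\mu=\nu+\nu'$ with $\nu\in N$, $\nu'\in Y$. Put $\mu_j=\mu+(j/n)(\mu'-\mu)$ for $0\le j\le n$. The masses of $\mu_j$ at the points of $S$ are bounded away from zero. So for large $n$ the measures $\mu_j+\nu'/n$ belong to $\mathcal P$ and their supports contain $S$. Then
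\[
H(\mu_j)=H(\mu_j+\nu'/n)=H(\mu_{j+1})
\]
for $j<n$, whence $H(\mu)=H(\mu')$.

Let $N$ be a neutral space of least codimension, with attached set $S$. By the preceding paragraph it contains every neutral space. For $\rho\in\mathcal P$ put
\[
N_\rho=\{\nu\in Z:\ \nu*\rho\in N\}.
\]
Convolution with $\rho$ embeds $Z/N_\rho$ in $Z/N$, so the codimension of $N_\rho$ does not exceed that of $N$. By additivity,
\begin{equation}\label{cancel}
H(\mu)-H(\mu')=H(\mu*\rho)-H(\mu'*\rho).
\end{equation}
Hence $N_\rho$ is neutral, with attached set $S/y$ for any $y$ in the support of $\rho$. Thus $N_\rho\subset N$, and comparison of codimensions gives $N_\rho=N$. So convolution with $\rho$ preserves $N$ and is injective, hence bijective, on $Z/N$. On $\mathcal M/Z$ it is the identity. This proves 1).

For 2), choose $\rho$ so that the supports of $\mu*\rho$ and $\mu'*\rho$ contain $S$, and use 1) and (\ref{cancel}). $\square$

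\medskip
{\it Lemma 6.} Let $\Lambda(\psi)=\sum_{\beta,j}d_{\beta j}\psi^{(j)}(\beta)$ be a finite sum with real points $\beta$ and real coefficients. Suppose that
\begin{equation}\label{pos}
\Lambda\bigl(\alpha\mapsto x^\alpha e^{-K_\mu(\alpha)}\bigr)\ge0\qquad\mbox{for all }x>0,\ \mu\in\mathcal P.
\end{equation}
Then $d_{\beta j}=0$ for $j\ge1$, and $d_{\beta0}\ge0$.

{\it Proof.} Fix a point $\beta$ which occurs in $\Lambda$, and let $j$ be the largest index with $d_{\beta j}\ne0$. Take $\mu\ne\delta_1$. Then $K=K_\mu$ is strictly convex and $v=K''(\beta)>0$. For real $z$, apply (\ref{pos}) to $\mu^{*n}$ with $\ln x=nK'(\beta)+z\sqrt{nv}$. After division by a positive constant we get $\Lambda(\psi_n)\ge0$, where
\[
\ln\psi_n(\alpha)=z\sqrt{nv}\,(\alpha-\beta)-n\bigl[K(\alpha)-K(\beta)-K'(\beta)(\alpha-\beta)\bigr].
\]
At a real point $\alpha\ne\beta$ the bracket is positive, so $\psi_n$ and each of its derivatives tend to zero there. On the other hand,
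\[
\psi_n(\beta+w/\sqrt{nv})\to e^{zw-w^2/2}=\sum_{m\ge0}\mathrm{He}_m(z)\frac{w^m}{m!}
\]
uniformly for complex $|w|\le1$, where $\mathrm{He}_m$ are the Hermite polynomials. The derivatives at $w=0$ converge as well, and therefore
\[
0\le(nv)^{-j/2}\Lambda(\psi_n)\to d_{\beta j}\mathrm{He}_j(z).
\]
For $j\ge1$ the polynomial $\mathrm{He}_j$ takes both signs. Hence $j=0$ and $d_{\beta0}>0$. $\square$

\medskip
{\it Proof of Theorem 2.} (a) Let $V$ be the space of complex functions on $(0,\infty)$ which are annihilated by the space $N$ of Lemma 5. It is the complexified dual of $\mathcal M/N$, and it lies in the span of $1,x,h_1,\dots,h_\ell$. By Lemma 5, $H(\mu)$ depends only on the integrals $\int g\,d\mu$ with $g\in V$.

For $\sigma\in\mathcal M$ define the commuting operators $(T_\sigma g)(x)=\int g(xy)\,d\sigma(y)$. By Lemma 5, $T_\rho V=V$ for $\rho\in\mathcal P$. Hence $T_\nu V\subset V$ for $\nu\in Z$. Since $\mathcal M=Z\oplus\mathbb R\delta_1\oplus\mathbb R\delta_2$, the span of all the spaces $T_\sigma V$ is
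\[
W=V+T_{\delta_2}V.
\]
This is a finite-dimensional space of continuous functions, invariant under dilations. Also $T_\rho W=W$, so $T_\rho$ is invertible on $W$ for $\rho\in\mathcal P$.

The structure of such spaces is classical \cite{AK}. The dilations $g(x)\mapsto g(e^tx)$ form a continuous one-parameter group $e^{tQ}$ on $W$, and $g(e^t)=(e^{tQ}g)(1)$. Let $A'$ be the spectrum of $Q$; it contains $0$ and $1$. Then $x^\alpha\in W$ for $\alpha\in A'$, and for some $m$
\[
W\subset\mathrm{span}\{x^\alpha\ln^jx:\ \alpha\in A',\ 0\le j\le m\}.
\]

We claim that $A'$ is real. Let $\alpha=\xi+i\tau$ with $\tau\ne0$, and put $b=e^{\pi/\tau}$. For every $a>0$ the positive measure $\delta_a+b^{-\xi}\delta_{ab}$ annihilates $x^\alpha$. Normalize it and choose $a$ so that its mean is $1$. We obtain $\rho\in\mathcal P$ with $T_\rho x^\alpha=M_\rho(\alpha)x^\alpha=0$. Hence $x^\alpha\notin W$, as claimed.

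Let $I$ be the set $A'\times\{0,\dots,m\}$ without the pairs $(0,0)$ and $(1,0)$. We have shown that $H(\mu)$ depends only on the vector $(M_\mu^{(j)}(\alpha))_{(\alpha,j)\in I}$. These vectors fill a convex subset of $\mathbb R^I$. It has interior points, because the functions $x^\alpha\ln^jx$ are linearly independent and $\mathcal P-\mathcal P$ spans $Z$. The passage to
\[
J(\mu)=\bigl(K_\mu^{(j)}(\alpha)\bigr)_{(\alpha,j)\in I}
\]
is a homeomorphism from the open set where the coordinates with $j=0$ are positive onto $\mathbb R^I$. Moreover, $J(\mu*\rho)=J(\mu)+J(\rho)$.

Thus $H=G\circ J$, where $G$ is additive on the semigroup $J(\mathcal P)$, which has interior points. The differences of its elements fill $\mathbb R^I$, and the rule $G(v-w)=G(v)-G(w)$ extends $G$ to an additive function on $\mathbb R^I$. An additive function which is bounded below on an open set is linear. This proves (a).

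(b) Let $H$ be universal, additive and of the form (\ref{several}). By (a), $H(\mu)=L(K_\mu)$, where $L$ is a finite combination of derivatives with respect to $\alpha$ at real points. Put
\[
\Lambda(\psi)=L\bigl(\alpha(\alpha-1)\psi\bigr),\qquad g_\mu(x)=L\bigl(x^\alpha e^{-K_\mu(\alpha)}\bigr).
\]
Then $H=\Lambda(\alpha\mapsto R_\alpha)$. Differentiating the expression for $K$ in (\ref{renyi}), we get $\partial H/\partial p_i=g_\mu'(x_i)$.

For the chain whose only nonzero coefficients are $k_{ij}=k_{ji}=1$, universality gives
\[
\bigl(g_\mu'(x_i)-g_\mu'(x_j)\bigr)(x_i-x_j)\ge0.
\]
So $g_\mu'$ is non-decreasing on the support of $\mu$. Apply this to $(1-\theta)\mu+\theta\rho$, where the support of $\rho$ contains two prescribed points, and let $\theta\to0$. We find that $g_\mu'$ is non-decreasing on all of $(0,\infty)$. The inequality $x^2g_\mu''(x)\ge0$ is exactly (\ref{pos}). By Lemma 6, $H=\sum_{\alpha\in A}c_\alpha R_\alpha$ with $A$ finite and $c_\alpha>0$.

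It remains to count the terms. Put $c_\alpha=0$ for $\alpha\notin A$, and let $\nu\in N_0$. If the support of $\mu$ contains that of $\nu$, then $H(\mu+t\nu)$ is constant for small $t$. Hence
\[
\sum_{\alpha\in A\setminus\{0,1\}}\frac{c_\alpha\int x^\alpha d\nu}{\alpha(\alpha-1)M_\mu(\alpha)}+\int(c_1x\ln x-c_0\ln x)\,d\nu=0.
\]
By the same limit $\theta\to0$, this holds for all $\mu\in\mathcal P$. The vectors $(1/M_\mu(\alpha))_{\alpha\in A\setminus\{0,1\}}$ fill a set with interior points, so every integral in this identity vanishes.

Consider the functions $x^\alpha$ with $\alpha\in A\setminus\{0,1\}$, together with $c_1x\ln x-c_0\ln x$ if it is nonzero. They are annihilated by $N_0$, so they lie in the span of $1,x,h_1,\dots,h_\ell$. There are $\|A\|$ of them, and they are linearly independent modulo $1$ and $x$. Therefore $\|A\|\le\ell$.

Conversely, the sum (\ref{mix}) is universal and additive, and it is a function of the traces of these $\|A\|$ functions. $\square$

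\medskip
For $\ell=1$ we recover the two families of \cite{PG}, now without smoothness or convexity of $h$ and without continuity or monotonicity of $F$. For $\ell\ge2$ parts (a) and (b) describe different classes. For example, the variance $K''(1)$ is a non-negative additive function of two traces, but it is not universal.

That linear functionals of $K$ are additive is well known \cite{PS}; a characterization of cumulants by additivity and continuity is given in \cite{Mattner}. The closest predecessor of part (b) is the theorem of Mu, Pomatto, Strack and Tamuz \cite{MPST}. It represents an additive divergence, finite on pairs with bounded likelihood ratio, as an integral of R\'enyi divergences. It requires no traces, but it assumes monotonicity under every stochastic map applied to both distributions. Universality concerns only continuous-time relaxation to a fixed equilibrium; see \cite{GGJ,CJK} for the relation between the two kinds of monotonicity. Our proof does not use \cite{MPST}, and part (a) assumes no monotonicity at all.

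\section{\bf A remark on the number of states}

1) Theorem 1 settles the question about dimension raised in \cite{PG}. If $F$ is injective and $F(H_h)$ is additive for pairs of two-state subsystems, then (i) holds, and so $h$ is on the list. The number two cannot be lowered, since a one-state system is always at equilibrium.

2) Condition (i) cannot be restricted to the uniform equilibrium. For ${\mathbf q}^*=(\frac12,\frac12)$ the ratios are $1\pm t$. If $h$ is strictly convex, then $H_h({\mathbf q})$ determines $|t|$, and hence it determines $H_h({\mathbf q}\otimes{\mathbf q})$. So every strictly convex $h$ would pass.

3) With three states, two copies may be replaced by any fixed number $n\ge2$ of copies. Suppose that $H_h({\mathbf q}^{\otimes n})$ is a function of $H_h({\mathbf q})$ for three-state systems with $H_h<\varepsilon$. Let $\mu$ describe a two-state system with $H_h(\mu)<\varepsilon$. For $0<\theta<1$, the measure $\mu_\theta=(1-\theta)\delta_1+\theta\mu$ describes a three-state system with $H_h(\mu_\theta)=\theta H_h(\mu)$. So $H_h(\mu)$ determines the polynomial
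\[
H_h(\mu_\theta^{*n})=\sum_{j=0}^n\binom nj\theta^j(1-\theta)^{n-j}H_h(\mu^{*j}).
\]
The polynomials $\theta^j(1-\theta)^{n-j}$ are linearly independent, so $H_h(\mu)$ determines $H_h(\mu*\mu)$. This is condition (i). We do not know whether two states suffice when $n\ge3$.

4) The proof of Theorem 2 uses systems of all finite sizes. We have not determined how many states are needed for a given $\ell\ge2$.

\section{\bf Concluding remarks}

For a universal trace-form entropy, the simplest composite system already decides the question of additivity. If the entropy of one two-state system determines the entropy of two copies, even for small values only, then the entropy becomes additive for all systems after a monotone change of scale. It then belongs to the R\'enyi--Tsallis family or to the Shannon--Burg family.

Allowing several traces and an arbitrary transformation produces only positive combinations of R\'enyi relative entropies. Each R\'enyi order costs one trace, except that the orders $0$ and $1$ can share one. This exception is the reason why two families appear in the problem with a single trace.

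\end{document}
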